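\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dbP}{\mathbb{P}}
\newcommand{\dbE}{\mathbb{E}}
\newcommand{\dbS}{\mathbb{S}}
\newcommand{\dbH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
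\newcommand{\bX}{\mathbf{X}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ul}{\underline}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}

\title{\bf Finite-dimensional approximation of Bellman--Isaacs equations on Wasserstein space without a comparison assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the $N$-particle approximations of a fully nonlinear equation of Bellman--Isaacs type on Wasserstein space converge to a viscosity solution. We assume neither convexity, nor nondegeneracy, nor a comparison principle. For Lipschitz data we obtain a logarithmic rate in general, and an algebraic rate if the equation is uniformly elliptic or semilinear. We also show that the comparison principle for viscosity solutions in the sense of Wu \& Zhang holds for all uniformly elliptic equations of this type, and that it can fail for degenerate ones. The main tool is a differentiable convex approximation of the squared Wasserstein distance whose derivatives satisfy an inequality of Crandall--Ishii type.
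\end{abstract}

\noindent{\bf MSC2020.} 35D40, 35R15, 49L25, 49N80, 91A15.

\smallskip
\noindent{\bf Keywords.} Viscosity solutions, Wasserstein space, Bellman--Isaacs equations, mean field limit, comparison principle.

\section{Introduction}

Equations on the space of probability measures are meant to describe large systems of controlled particles, and a basic question is whether they are the limits of the corresponding finite-dimensional equations. For mean field control, where the Hamiltonian is convex, the answer is well understood. Convergence was proved by Lacker \cite{Lacker} and Djete, Possama\"i \& Tan \cite{DPT}. Rates were obtained by Cardaliaguet, Daudin, Jackson \& Souganidis \cite{CDJS} and Daudin, Delarue \& Jackson \cite{DDJ}, and Munoz \cite{Munoz} recently found the optimal one for constant nondegenerate noise. Comparison principles allowing for a controlled volatility are due to Cosso, Gozzi, Kharroubi, Pham \& Rosestolato \cite{CGKPR} and Zhou, Touzi \& Zhang \cite{ZTZ}, among others. All these works concern a single controller.

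Our starting point is the theorem of Talbi \cite[Theorem 3.7]{Talbi}, which applies to nonconvex equations as well. Adapting the method of Barles \& Souganidis \cite{BS}, it shows that the finite-dimensional solutions converge \emph{provided that} the limit equation satisfies the comparison principle, in the sense of Wu \& Zhang \cite{WZ}, and that the relaxed semi-limits are continuous and attain the terminal condition. For the Bellman--Isaacs equations of zero-sum games \cite{CP}, comparison is left there as a hypothesis.

Unconditional results for nonconvex Hamiltonians are known in two main situations. Without idiosyncratic noise, convergence is due to Gangbo, Mayorga \& \'Swi\k{e}ch \cite{GMS}, and rates to Daudin, Jackson \& Seeger \cite{DJS2}. For semilinear equations on the torus with constant nondegenerate idiosyncratic noise, comparison and convergence were established by Daudin, Jackson \& Seeger \cite{DJS}, who single out degenerate noise and fully nonlinear equations as being beyond their method. See also Soner \& Yan \cite{SY} and Bayraktar, Ekren \& Zhang \cite{BEZ,BEZ2} for results under structure conditions adapted to negative Sobolev norms.

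This paper removes the hypotheses of \cite{Talbi} for the whole class of Bellman--Isaacs equations with bounded Lipschitz coefficients. The volatility may be degenerate, may depend on the state and on its law, and may be controlled by both players. We show that:
\begin{itemize}
\item the finite-dimensional solutions always converge, with explicit rates (Theorems \ref{thm:main} and \ref{thm:rate});
\item the comparison principle holds if the equation is uniformly elliptic (Theorem \ref{thm:comp});
\item the comparison principle is false for some degenerate equations (Proposition \ref{prop:counter}), so that our convergence theorem cannot be obtained by checking the hypotheses of \cite{Talbi}.
\end{itemize}
We do not treat common noise, nor the path-dependent equations also considered in \cite{Talbi}.

The proofs rest on a new penalization for the doubling of variables (Theorem \ref{thm:pen}). We restrict the Kantorovich dual formula for $\cW_2^2$ to a convex set of smooth potentials which is stable, up to small errors, under the one-particle equation. Convexity of the set makes the penalization differentiable, and stability gives the inequality between Hamiltonians. The difficulty is that a nonlinear equation does not commute with convex combinations, so the regularity estimates have to be put in a form that survives averaging.

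Several ingredients are borrowed. The cut-off equation of Section \ref{sect:cutoff} is due to Krylov, see \cite{DK,KrIsaacs}, and we prove its semiconvexity by the envelope method of Alvarez, Lasry \& Lions \cite{ALL}. Applying Lin's $W^{2,\e}$ estimate \cite{Lin} to increments of the solution is the idea behind the error bounds of Caffarelli \& Souganidis \cite{CS}. To track the ellipticity constant, we adapt arguments of Le \cite{Le} and Mooney \cite{Mooney} to the parabolic case. A different regularization of $\cW_2^2$ was introduced by Bertucci \& Lions \cite{BL}.

Section \ref{sect:eq} describes the equations and states the comparison principle. Section \ref{sect:approx} contains the convergence theorems, and Section \ref{sect:games} the application to games and the counterexample. The main results are deduced from the penalization theorem in Section \ref{sect:proof}. That theorem is proved in Section \ref{sect:pen}, using two measure estimates from the Appendix.

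\medskip
\noindent{\bf Notations.} We write $\cP_2$ for the set of square integrable probability measures on $\R^d$, $\cW_2$ for the Wasserstein distance, and $\la\mu,f\ra:=\int f\,d\mu$. For $\bx\in\R^{d\times N}$, let $\mu^N(\bx):=\frac1N\sum_i\delta_{x_i}$ and $\|\bx\|_p^p:=\frac1N\sum_i|x_i|^p$. A symmetric matrix $A\in\dbS_d$ has positive and negative parts $A^\pm$, and $|A|:=\tr A^++\tr A^-$. Let $\dbH:=W^{d+4,2}(\R^d)\subset C_b^3(\R^d)$, with dual norm $\|\cdot\|_*$. For a finite signed measure $m$, we have $\|m\|_*^2=\iint k(x-y)\,m(dx)m(dy)$ with an even kernel $k\in C_b^4(\R^d)$. The letters $C$ and $c$ denote positive constants depending only on $d$, on the constant $L$ below and, outside Theorem \ref{thm:pen} and its proof, on $T$. \emph{They never depend on the ellipticity constant $\kappa$.}

\section{Viscosity solutions on Wasserstein space}\label{sect:eq}

\subsection{The equation}

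Let $\bQ:=[0,T)\times\cP_2$ and $\overline\bQ:=[0,T]\times\cP_2$. We denote by $\delta_m$ the linear functional derivative, and by $C_b^{1,2}(\overline\bQ)$ the set of bounded functions $u$ for which $\pa_tu$, $\delta_mu$, $\pa_x\delta_mu$ and $\pa^2_{xx}\delta_mu$ exist and are bounded and continuous. We study the equation
\begin{equation}\label{pde}
-\pa_tu-F\big(t,\mu,u,\pa_x\delta_mu(t,\mu,\cdot),\pa^2_{xx}\delta_mu(t,\mu,\cdot)\big)=0\ \text{ on }\bQ,\qquad u|_{t=T}=g.
\end{equation}
Fix a constant $L\ge1$.

\begin{defn}
For $\kappa\in[0,1]$, let $\cH_\kappa$ be the set of functions $H:\R^d\times\cP_2\times\R^d\times\dbS_d\to\R$ with the following properties, where $r:=|x-x'|+\cW_2(\mu,\mu')$.
\begin{itemize}
\item[\rm(H1)] $|H(x,\mu,0,0)|\le L$, $H$ is $L$-Lipschitz in $p$, and for every matrix $B\ge0$,
\[\kappa\tr B\le H(x,\mu,p,A+B)-H(x,\mu,p,A)\le L\tr B.\]
\item[\rm(H2)] $|H(x,\mu,p,A)-H(x',\mu',p,A)|\le L(1+|p|+|A|)\,r$.
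\item[\rm(H3)] If $\theta>0$ and $A\xi\cdot\xi-A'\xi'\cdot\xi'\le\theta|\xi-\xi'|^2$ for all $\xi,\xi'\in\R^d$, then
\[H(x,\mu,p,A)-H(x',\mu',p,A')\le L\big(\theta r^2+(1+|p|)r\big).\]
\end{itemize}
We write $H^\mu[\phi](x):=H(x,\mu,D\phi(x),D^2\phi(x))$.
\end{defn}

Condition (H3) is the usual structure condition of \cite{CIL}.

\begin{assum}\label{assum}
There are $\kappa\in[0,1]$, a modulus of continuity $\omega$ and a family $(H_{\alpha\beta})$, indexed by arbitrary sets, such that
\[F(t,\mu,y,Z,\Gamma)=\inf_\alpha\sup_\beta\int H_{\alpha\beta}\big(t,y;x,\mu,Z(x),\Gamma(x)\big)\,\mu(dx).\]
Moreover, $H_{\alpha\beta}(t,y;\cdot)\in\cH_\kappa$ for all $(t,y)\in[0,T]\times\R$, and
\[|H_{\alpha\beta}(t,y;x,\mu,p,A)-H_{\alpha\beta}(t',y';x,\mu,p,A)|\le L|y-y'|+\omega(|t-t'|)(1+|p|+|A|).\]
\end{assum}

The main case is that of a single nonconvex Hamiltonian $H$. The indices $\alpha,\beta$ allow in addition for controls shared by the whole population. We call $F$ \emph{uniformly elliptic} if $\kappa>0$, and \emph{semilinear} if each $H_{\alpha\beta}$ is affine in $A$.

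\subsection{Viscosity solutions}

We use the notion of \cite{WZ}, as formulated in \cite{Talbi}. Fix a constant $L_0\ge 1$, large enough in terms of $d$ and $L$. Let $\cP_{L_0}(t,\mu)$ be the set of laws $\dbP$ on $C([0,T],\R^d)$ under which the canonical process $X$ is a semimartingale with drift and diffusion coefficients bounded by $L_0$, and $\dbP_{X_t}=\mu$. For $0<\delta\le T-t$, the set
\[\cN_\delta(t,\mu):=\{(s,\dbP_{X_s}):s\in[t,t+\delta],\ \dbP\in\cP_{L_0}(t,\mu)\}\]
is compact, see \cite[Lemma 4.1]{WZ}.

\begin{defn}
A function $u:\overline\bQ\to\R$ is a viscosity subsolution (resp.\ supersolution) of \eqref{pde} if
\[-\pa_t\f(t,\mu)-F\big(t,\mu,u(t,\mu),\pa_x\delta_m\f(t,\mu,\cdot),\pa^2_{xx}\delta_m\f(t,\mu,\cdot)\big)\le0\quad(\text{resp.}\ \ge0)\]
whenever $(t,\mu)\in\bQ$, $\f\in C_b^{1,2}(\overline\bQ)$, and $\f-u$ attains its minimum (resp.\ maximum) over some $\cN_\delta(t,\mu)$ at $(t,\mu)$. A viscosity solution is a function that is both and equals $g$ at time $T$.
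\end{defn}

\paragraph{Comparison principle.} For uniformly elliptic equations, the standing hypothesis \cite[Assumption 2.6]{Talbi} holds, even for semicontinuous functions.

\begin{thm}\label{thm:comp}
Let Assumption \ref{assum} hold with $\kappa>0$. If $u$ is an upper semicontinuous viscosity subsolution of \eqref{pde}, $v$ is a lower semicontinuous viscosity supersolution, and $u(T,\cdot)\le v(T,\cdot)$, then $u\le v$.
\end{thm}

\section{Finite-dimensional approximation}\label{sect:approx}

\subsection{The approximating equation}

The $N$-particle version of \eqref{pde} is
\begin{equation}\label{Npde}
-\pa_tu-\inf_\alpha\sup_\beta\frac1N\sum_{i=1}^NH_{\alpha\beta}\big(t,u;x_i,\mu^N(\bx),N\pa_{x_i}u,N\pa^2_{x_ix_i}u\big)=0,\qquad u(T,\bx)=g(\mu^N(\bx)).
\end{equation}
Let $g$ be bounded and uniformly continuous. By the classical theory \cite{CIL}, equation \eqref{Npde} has a unique bounded continuous viscosity solution $V^N$ in the usual sense. It is symmetric in $(x_1,\dots,x_N)$, and changing $g$ by $\eta$ in supremum norm changes $V^N$ by at most $e^{LT}\eta$. The definition used for \eqref{Npde} in \cite{Talbi} has more test functions, so any bounded continuous solution in that sense equals $V^N$.

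For $\e\in(0,1]$, the \emph{regularized equations} are obtained from \eqref{pde} and \eqref{Npde} by adding $\e\tr A$ to every $H_{\alpha\beta}$. They satisfy Assumption \ref{assum} with $\kappa=\e$ and with $L+1$ in place of $L$. We write $V^N_\e$ for the corresponding $N$-particle solution, and $V^N_0:=V^N$.

\subsection{Main results}

\begin{thm}\label{thm:main}
Let Assumption \ref{assum} hold, possibly with $\kappa=0$, and let $g$ be bounded and uniformly continuous. Then the limit
\begin{equation}\label{limit}
V(t,\mu):=\lim_{N\to\infty,\ s\to t,\ \cW_2(\mu^N(\bx^N),\mu)\to0}V^N(s,\bx^N)
\end{equation}
exists for all $(t,\mu)\in\overline\bQ$, and $V$ is a bounded, uniformly continuous viscosity solution of \eqref{pde}. If $\kappa>0$, it is the only continuous viscosity solution. In all cases, $V$ is the uniform limit as $\e\to0$ of the unique continuous viscosity solutions $V_\e$ of the regularized equations.
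\end{thm}

\begin{thm}\label{thm:rate}
Assume in addition that $|g|\le L$ and that $g$ is $L$-Lipschitz. Then, for all $N\ge3$ and all $(t,\bx)$,
\[\big|V^N(t,\bx)-V(t,\mu^N(\bx))\big|\le C\big(1+\|\bx\|_4^4\big)\,r_N,\]
where
\begin{itemize}
\item[\rm(i)] $r_N=(\log\log N/\log N)^{1/(2d)}$ in general;
\item[\rm(ii)] $r_N=\kappa^{-1}N^{-c\kappa^d}$ if $F$ is uniformly elliptic;
\item[\rm(iii)] $r_N=N^{-c}$ if $F$ is semilinear, possibly degenerate.
\end{itemize}
\end{thm}

Theorems \ref{thm:comp}, \ref{thm:main} and \ref{thm:rate} all follow from the next result. Its part (iii) plays the role of the Crandall--Ishii lemma.

\begin{thm}[Penalization]\label{thm:pen}
Let $\kappa\in(0,1]$ and $2\le\theta\le R$, and set
\[\cE(\mu,\nu):=\frac1\theta+\theta\int_{|x|>R}|x|^2(\mu+\nu)(dx).\]
There are a continuous convex function $\Phi:\cP_2\times\cP_2\to\R$ and a number $\Lambda\le(R/\kappa)^{C/\kappa^d}$ with the following property. For each $(\mu,\nu)$ there exist $\f,\psi\in\dbH$, of norm at most $\Lambda$, such that:
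\begin{itemize}
\item[\rm(i)] $\big|\Phi(\mu,\nu)-\frac\theta2\cW_2^2(\mu,\nu)\big|\le C\cE(\mu,\nu)$;
\item[\rm(ii)] for all $\mu',\nu'\in\cP_2$,
\[\Phi(\mu',\nu')\le\Phi(\mu,\nu)+\la\mu'-\mu,\f\ra-\la\nu'-\nu,\psi\ra+\Lambda\big(\|\mu'-\mu\|_*^2+\|\nu'-\nu\|_*^2\big);\]
\item[\rm(iii)] for all $H\in\cH_\kappa$,
\[\la\mu,H^\mu[\f]\ra-\la\nu,H^\nu[\psi]\ra\le C\big(\theta\cW_2^2(\mu,\nu)+\cE(\mu,\nu)\big).\]
\end{itemize}
If {\rm(iii)} is only required for those $H$ which are affine in $A$, one can take $\Lambda\le(R/\kappa)^C$.
\end{thm}

\begin{rem}
We do not claim that the rates of Theorem \ref{thm:rate} are optimal. For convex Hamiltonians and constant noise, the sharp rates of \cite{Munoz} are much better. We do not know whether (i) can be made algebraic. To our knowledge, even for monotone schemes in finite dimension, algebraic rates for general Isaacs equations are only available under uniform ellipticity \cite{CS,KrIsaacs}.
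\end{rem}

\section{Application to zero-sum games}\label{sect:games}

\subsection{Convergence of the values}

Let $A_1,A_2$ be compact metric spaces. Let $b,\sigma,f$ be bounded, uniformly continuous functions of $(t,x,\mu,a_1,a_2)\in[0,T]\times\R^d\times\cP_2\times A_1\times A_2$, Lipschitz in $(x,\mu)$ uniformly in the other variables. Two players act on each of the particles
\[dX^i_s=b\big(s,X^i_s,\mu^N(\bX_s),a^i_{1,s},a^i_{2,s}\big)ds+\sigma\big(s,X^i_s,\mu^N(\bX_s),a^i_{1,s},a^i_{2,s}\big)dW^i_s,\]
where the Brownian motions $W^i$ are independent. The first player minimizes, and the second maximizes,
\[\dbE\Big[\frac1N\sum_{i=1}^N\int_t^Tf\big(s,X^i_s,\mu^N(\bX_s),a^i_{1,s},a^i_{2,s}\big)ds+g(\mu^N(\bX_T))\Big].\]

\begin{cor}
Let $g$ be bounded and Lipschitz. Then the upper and lower values of the $N$-particle game converge in the sense of \eqref{limit}, at the rates of Theorem \ref{thm:rate}.
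\end{cor}

\begin{proof}
By Fleming \& Souganidis \cite{FS}, the upper value solves \eqref{Npde} with the single Hamiltonian
\[H=\inf_{a_1\in A_1}\sup_{a_2\in A_2}\Big\{b\cdot p+\tfrac12\tr(\sigma\sigma^\top A)+f\Big\}.\]
The lower value solves it with the infimum and supremum exchanged. Both Hamiltonians satisfy Assumption \ref{assum} for $L$ large enough. For (H3), take for $\xi$ and $\xi'$ the corresponding columns of the two volatility matrices.
\end{proof}

In \cite[Section 4.2]{Talbi}, convergence of the values is conditional on the comparison principle. We now show that this hypothesis can fail.

\subsection{A game for which comparison fails}

Let $d=1$, and consider the first order Hamiltonian
\[H(p):=\big||p|-\tfrac14\big|=\min_{a_1=\pm1/4}\ \max_{|a_2|\le1}\ a_2(p-a_1).\]
Set $F:=\la\mu,H(Z)\ra$, $\cG(\mu):=\frac12\iint|x-x'|\mu(dx)\mu(dx')$ and $g:=\max(-\cG,-T)$. The function $g$ is bounded and Lipschitz.

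\begin{prop}\label{prop:counter}
The bounded Lipschitz function
\[u(t,\mu):=\max\Big(-\cG(\mu)+\frac{T-t}{128},\,-T\Big)\]
is a viscosity subsolution of \eqref{pde}, and $u(T,\cdot)=g$. However, the solution $V$ of Theorem \ref{thm:main} satisfies $V(0,\delta_0)\le0<u(0,\delta_0)$.
\end{prop}

\begin{proof}
\step{1} Let $Z_\mu(x):=\mu((x,\infty))-\mu((-\infty,x))$. We claim that $\la\mu,H(Z_\mu)\ra\ge1/128$ for every $\mu$.

Write a variable $\xi$ of law $\mu$ as a nonincreasing function of a uniform variable $\Upsilon$ on $[-1,1]$. The level sets of this function are intervals, possibly single points. Almost surely, $Z_\mu(\xi)$ is the midpoint of the interval containing $\Upsilon$. If this midpoint has modulus at least $3/8$ throughout $[7/8,1]$, or throughout $[-1,-7/8]$, then $\la\mu,H(Z_\mu)\ra\ge\frac1{16}\cdot\frac18$. Otherwise, each of these two segments meets an interval that contains $0$. A single interval then contains $[-7/8,7/8]$, and $\la\mu,H(Z_\mu)\ra\ge\frac78\cdot\frac3{16}$.

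\step{2} Let $\f-u$ be minimal at $(t,\mu)$ on $\cN_\delta(t,\mu)$, and set $Z:=\pa_x\delta_m\f(t,\mu,\cdot)$. If $u(t,\mu)=-T$, constant paths give $\pa_t\f\ge0$, which suffices because $H\ge0$. Otherwise, use the paths $\xi+(s-t)b(\xi)$, where $|b|\le1$. Along them, the right derivative of $-\cG$ at $s=t$ is $\la\mu,bZ_\mu\ra$. Hence
\[\pa_t\f+\la\mu,bZ\ra\ge-\tfrac1{128}+\la\mu,bZ_\mu\ra.\]
Choose $b=\operatorname{sign}(Z_\mu-Z)$. Since $H$ is $1$-Lipschitz, we get
\[\pa_t\f+\la\mu,H(Z)\ra\ge-\tfrac1{128}+\la\mu,H(Z_\mu)\ra\ge0.\]
Thus $u$ is a subsolution.

\step{3} For even $N$, let $l(\bx):=\frac1{4N}\big(\sum_{i\le N/2}x_i-\sum_{i>N/2}x_i\big)$. Since $H(\pm\frac14)=0$, the function $U:=V^N-l$ satisfies $-\pa_tU\le\sum_i|\pa_{x_i}U|$ in the viscosity sense. By finite speed of propagation, $V^N(0,0)$ is at most the maximum of $g(\mu^N(\bx))-l(\bx)$ over $[-T,T]^N$. On this cube,
\[-g(\mu^N(\bx))=\cG(\mu^N(\bx))\ge\frac1{N^2}\sum_{i\le N/2<j}|x_i-x_j|\ge2|l(\bx)|.\]
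Therefore $V^N(0,0)\le0$, and $V(0,\delta_0)\le0$.
\end{proof}

The reason for this failure is that the minimizing player can send particles sitting at the same point in opposite directions, which smooth test functions do not detect.

\section{Proof of the main results}\label{sect:proof}

In this section we take Theorem \ref{thm:pen} for granted. We begin with two observations.

First, if $H\in\cH_\kappa$ and $0<\varrho\le1$, then $\varrho H(x,\mu,p/\varrho,A/\varrho)$ is again in $\cH_\kappa$. For $\lambda_1>0$, the change of unknown
\begin{equation}\label{tilde}
\tilde u:=e^{\lambda_1(t-T)}u
\end{equation}
therefore turns \eqref{pde} and \eqref{Npde} into equations of the same form, with an extra term $+\lambda_1\tilde u$ on the left. The new Hamiltonians are in $\cH_\kappa$, are $L$-Lipschitz in $y$, and are continuous in $t$ uniformly for bounded $(y,p,A)$. In particular, $\lambda_1$ may be chosen after the constants of Theorem \ref{thm:pen}.

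Second, the Crandall--Ishii lemma \cite[Theorems 3.2 and 8.3]{CIL}, applied with the penalization $\frac\theta2|x-x'|^2$, produces the vector $p=\theta(x-x')$ and matrices such that
\[-3\theta\begin{pmatrix}I&0\\0&I\end{pmatrix}\le\begin{pmatrix}A&0\\0&-A'\end{pmatrix}\le3\theta\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.\]
Then $|A|,|A'|\le3d\theta$, and (H3) gives
\begin{equation}\label{CI}
H(x,\mu,p,A)-H(x',\nu,p,A')\le10L\theta\big(|x-x'|^2+\cW_2^2(\mu,\nu)\big)+L/\theta.
\end{equation}
When using this lemma on the whole space, we omit the customary localizing term $\eta\sqrt{1+|x|^2}$. By (H1), its contribution vanishes as $\eta\to0$.

\subsection{The comparison principle}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Suppose that $m_0:=(\tilde u-\tilde v)(t_0,\mu_0)>0$ for some $(t_0,\mu_0)\in\bQ$. The set $\cN:=\cN_{T-t_0}(t_0,\mu_0)$ is compact. By concatenation of laws, it contains $\cN_\delta(t,\mu)$ for each of its points with $t<T$. Second moments are uniformly integrable on $\cN$, so for each $\theta$ we can choose $R$ such that $\cE\le2/\theta$ on $\cN\times\cN$. Let $(t,\mu,t',\nu)$ maximize
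\[\tilde u(t,\mu)-\tilde v(t',\nu)-\Phi(\mu,\nu)-\frac{(t-t')^2}{2\eta}\quad\text{over }\cN\times\cN,\]
and set $w:=\tilde u(t,\mu)-\tilde v(t',\nu)$. By Theorem \ref{thm:pen} (i),
\begin{equation}\label{wlow}
w\ge m_0+\frac\theta2\cW_2^2(\mu,\nu)+\frac{(t-t')^2}{2\eta}-\frac C\theta.
\end{equation}
The functions $\tilde u$ and $-\tilde v$ are bounded above on $\cN$. Thus, for $\theta$ large and $\eta$ small, $w$ is positive, both values are bounded, and $(t,\mu)$ is close to $(t',\nu)$. By semicontinuity and the ordering at time $T$, we then have $t,t'<T$.

By Theorem \ref{thm:pen} (ii), the function
\[(s,\mu')\longmapsto\frac{(s-t')^2}{2\eta}+\la\mu',\f\ra+\Lambda\|\mu'-\mu\|_*^2\]
is a test function for $\tilde u$ at $(t,\mu)$, with linear derivative $\f$ at that point. Likewise, $\tilde v$ has a test function at $(t',\nu)$ with the same time derivative and with linear derivative $\psi$. We subtract the two viscosity inequalities and apply Theorem \ref{thm:pen} (iii) for each $(\alpha,\beta)$. This gives
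\[(\lambda_1-L)w\le C\theta\cW_2^2(\mu,\nu)+C/\theta+o(1)\quad\text{as }\eta\to0.\]
If $\lambda_1\ge L+2C+1$, this contradicts \eqref{wlow} for large $\theta$.
\end{proof}

\subsection{Convergence and rates}

In the next two lemmas, $|g|\le L$ and $g$ is $L$-Lipschitz. Comparison with functions of $t$ gives $|V^N_\e|\le C$.

\begin{lem}\label{lem:unif}
For all $N\ge1$ and $\e\in[0,1]$,
\[|V^N_\e(t,\bx)-V^N(t',\bx')|\le C\big(\sqrt\e+|t-t'|^{1/2}+\cW_2(\mu^N(\bx),\mu^N(\bx'))\big).\]
\end{lem}

\begin{proof}
Make the change \eqref{tilde}, and consider a positive maximum of
\[\tilde V^N_\e(t,\bx)-\tilde V^N(t,\bx')-\tfrac\theta2\|\bx-\bx'\|_2^2.\]
If $t=T$, this maximum is at most $C/\theta$. Otherwise we apply the Crandall--Ishii lemma in $\R^{d\times N}$. The $i$-th diagonal blocks of the resulting matrices, multiplied by $N$, satisfy the matrix inequalities preceding \eqref{CI}. We average \eqref{CI} over $i$ and use $\cW_2(\mu^N(\bx),\mu^N(\bx'))\le\|\bx-\bx'\|_2$ to obtain
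\[(\lambda_1-L)\big(\tilde V^N_\e(t,\bx)-\tilde V^N(t,\bx')\big)\le20L\theta\|\bx-\bx'\|_2^2+L/\theta+3d\e\theta.\]
With $\lambda_1=41L$, the maximum is thus at most $C(1/\theta+\e\theta)$. The two functions can be exchanged in this argument. Optimizing in $\theta$ and permuting the particles proves the lemma for $t=t'$.

Now fix $(t',\bx')$ and $\theta\ge1$. By (H1), for $C'$ large enough the function
\[V^N(t',\bx')+C/\theta+C\theta\big[e^{C'(t'-t)}(1+\|\bx-\bx'\|_2^2)-1\big]\]
is a classical supersolution of \eqref{Npde} for $t\le t'$, and it dominates $V^N$ at time $t'$. Together with the analogous subsolution, it gives $|V^N(t,\bx')-V^N(t',\bx')|\le C/\theta+C\theta(t'-t)$. The estimate in time follows.
\end{proof}

\begin{lem}\label{lem:cauchy}
Let $\kappa>0$ and $\theta\ge2$, and let $\Lambda$ be given by Theorem \ref{thm:pen} with $R=\theta$. For $\bx\in\R^{d\times N}$ and $\bx'\in\R^{d\times N'}$,
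\[|V^N(t,\bx)-V^{N'}(t,\bx')|\le C\theta\cW_2^2\big(\mu^N(\bx),\mu^{N'}(\bx')\big)+\frac C\theta\big(1+\|\bx\|_4^4+\|\bx'\|_4^4\big)+C\Lambda\Big(\frac1N+\frac1{N'}\Big).\]
\end{lem}

\begin{proof}
Let $q(x):=(1+|x|^2)^2$ and $\cE'(\mu,\nu):=\theta^{-1}\la\mu+\nu,q\ra$. Then $\cE\le\cE'$ and $|Dq|+|D^2q|\le Cq$. By Theorem \ref{thm:pen} (i), we can fix $C'$ so that $\Pi:=\Phi+C'\cE'$ satisfies
\[\tfrac\theta2\cW_2^2+\cE'\le\Pi\le\tfrac\theta2\cW_2^2+C\cE'.\]
By symmetry, it suffices to bound
\[m_0:=\max_{t,\bx,\bx'}\big\{\tilde V^N(t,\bx)-\tilde V^{N'}(t,\bx')-\Pi(\mu^N(\bx),\mu^{N'}(\bx'))\big\},\]
which we may assume positive. Double the time variable with the penalization $(t-t')^2/(2\eta)$, and let $(t,\bx,t',\bx')$ be a maximum point. These points remain in a compact set as $\eta\to0$. If $t$ or $t'$ equals $T$ along a sequence $\eta\to0$, then $m_0\le C/\theta$. So assume $t,t'<T$, and write $\mu:=\mu^N(\bx)$ and $\nu:=\mu^{N'}(\bx')$.

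By Theorem \ref{thm:pen} (ii), $\tilde V^N$ is touched from above at $(t,\bx)$, up to a constant, by the $C^2$ function
\[\phi(s,\mathbf y):=\frac{(s-t')^2}{2\eta}+\Big\la\mu^N(\mathbf y),\f+\frac{C'}\theta q\Big\ra+\Lambda\|\mu^N(\mathbf y)-\mu\|_*^2.\]
If $\mathbf y$ differs from $\bx$ only in its $i$-th entry, the last term equals $2\Lambda N^{-2}(k(0)-k(y_i-x_i))$. Hence, at $(t,\bx)$,
\[N\pa_{x_i}\phi=D\Big(\f+\frac{C'}\theta q\Big)(x_i),\qquad N\pa^2_{x_ix_i}\phi=D^2\Big(\f+\frac{C'}\theta q\Big)(x_i)-\frac{2\Lambda}ND^2k(0).\]
Similarly, $\tilde V^{N'}$ is touched from below at $(t',\bx')$ by a function built on $\psi-C'q/\theta$. Set $w:=\tilde V^N(t,\bx)-\tilde V^{N'}(t',\bx')$. The two viscosity inequalities, (H1) and Theorem \ref{thm:pen} (iii) give
\[(\lambda_1-L)w\le C\Pi(\mu,\nu)+C\Lambda(1/N+1/N')+o(1)\quad\text{as }\eta\to0.\]
Since $w\ge m_0+\Pi(\mu,\nu)$, the choice $\lambda_1=L+C+1$ yields $m_0\le C\Lambda(1/N+1/N')$.
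\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:rate}]
\step{1} \emph{Existence of the limit.} Let $g$ be as in Theorem \ref{thm:rate}. Given a compactly supported $\mu$, choose uniformly bounded configurations with $\mu^N(\bx^N)\to\mu$. Apply Lemma \ref{lem:cauchy} to the regularized equation, and let first $N,N'\to\infty$ and then $\theta\to\infty$. This shows that $V^N_\e(t,\bx^N)$ is a Cauchy sequence for each $\e>0$. By Lemma \ref{lem:unif}, so is $V^N(t,\bx^N)$.

The same lemma, and the density of compactly supported measures, show that the limit \eqref{limit} exists everywhere and is uniformly continuous. This applies also to $V^N_\e$, and the two limits satisfy $|V_\e-V|\le C\sqrt\e$. Clearly $V(T,\cdot)=g$.

A bounded, uniformly continuous $g$ is a uniform limit of bounded Lipschitz functions. The existence and uniform continuity of the limits, and the uniform convergence $V_\e\to V$, therefore extend to such $g$.

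\step{2} \emph{Rates.} Let $\kappa>0$. In Lemma \ref{lem:cauchy}, let $\bx'$ consist of $j$ copies of $\bx$, and let $j\to\infty$. We obtain
\begin{equation}\label{prerate}
|V^N(t,\bx)-V(t,\mu^N(\bx))|\le C\theta^{-1}(1+\|\bx\|_4^4)+C\Lambda/N.
\end{equation}
Take $\theta=\kappa N^{c\kappa^d}$, with $c$ so small that $\Lambda\le\sqrt N$ and $\theta\le\sqrt N$. This gives (ii), since the estimate is trivial when $\theta<2$.

For (i), apply (ii) to the regularized equation and use Lemma \ref{lem:unif}. This gives the rate $\sqrt\e+\e^{-1}N^{-c\e^d}$, and we choose $\e^d=2\log\log N/(c\log N)$. The estimate is trivial when this number exceeds $1$.

For (iii), apply \eqref{prerate} to the regularized equation with $\e=\theta^{-2}$. Now $\Lambda\le\theta^C$, and we take for $\theta$ a small power of $N$.

\step{3} \emph{Viscosity property.} We prove that $V$ is a subsolution, the other half being symmetric. Let $\f-V$ be minimal at $(t,\mu)$ on $\cN_\delta(t,\mu)$. Set $f:=\delta_m\f(t,\mu,\cdot)$ and $G(s,\nu,y):=F(s,\nu,y,Df,D^2f)$. The function $G$ is bounded and continuous. By (H1), $U^N:=V^N-\la\mu^N(\bx),f\ra$ is a viscosity subsolution of
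\[-\pa_sU-L\sum_i\big(|\pa_{x_i}U|+\tr(\pa^2_{x_ix_i}U)^+\big)=G\big(s,\mu^N(\bx),V^N(s,\bx)\big).\]
This is the Bellman equation for $N$ particles driven by independent Brownian motions, with controlled drifts $|b^i|\le L$ and volatilities $0\le\sigma^i\le\sqrt{2L}\,I$. Comparing $U^N$ with the value function of that problem, we find for $h\le\delta$
\[U^N(t,\bx^N)\le\sup\dbE\Big[U^N(t+h,\bX_{t+h})+\int_t^{t+h}G\big(s,\mu^N(\bX_s),V^N(s,\bX_s)\big)ds\Big].\]
Let $\mu^N(\bx^N)\to\mu$, and extend the paths as constants before time $t$. For any sequence of such controls, the laws of the empirical measures of the paths are tight in the Wasserstein space over $C([0,T],\R^d)$, and their limit points are supported on $\cP_{L_0}(t,\mu)$. This is \cite[Proposition 7.1]{Talbi}; see also \cite{Lacker}. Using \eqref{limit}, we deduce that
\[V(t,\mu)\le\sup_{\dbP\in\cP_{L_0}(t,\mu)}\Big\{V(t+h,\dbP_{X_{t+h}})-\la\dbP_{X_{t+h}}-\mu,f\ra+\int_t^{t+h}G\big(s,\dbP_{X_s},V(s,\dbP_{X_s})\big)ds\Big\}.\]
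On the other hand, the minimality of $\f-V$ and It\^o's formula give, uniformly in $\dbP$,
\[V(t+h,\dbP_{X_{t+h}})-V(t,\mu)\le h\,\pa_t\f(t,\mu)+\la\dbP_{X_{t+h}}-\mu,f\ra+o(h).\]
Hence $\pa_t\f(t,\mu)+G(t,\mu,V(t,\mu))\ge0$, as required. The same argument applies to $V_\e$, and the uniqueness statements follow from Theorem \ref{thm:comp}.
\end{proof}

\section{A penalization result}\label{sect:pen}

This section proves Theorem \ref{thm:pen}. \emph{Time now runs forward.} For $j=1,2,3$, define the Pucci operators
\[P_j(p,A):=jL(|p|+\tr A^+)-\frac\kappa j\tr A^-,\qquad\ul P_j(p,A):=-P_j(-p,-A).\]
They are the supremum and the infimum of $b\cdot p+\tr(aA)$ over $|b|\le jL$ and $\frac\kappa jI\le a\le jLI$. We write $P_j[\phi]:=P_j(D\phi,D^2\phi)$. For $H\in\cH_\kappa$ and $j=1,2$,
\begin{equation}\label{pucci}
H(x,\mu,p,A)-H(x,\mu,p',A')\le P_1(p-p',A-A'),\qquad P_j(p,A)+\frac\kappa6(|p|+|A|)\le P_{j+1}(p,A).
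\end{equation}
The class $\cH_\kappa$ is invariant under $H\mapsto\check H$, where $\check H(x,\mu,p,A):=-H(x,\mu,-p,-A)$.

Fix $\lambda=\lambda(d,L)\ge20L$ large enough for Lemma \ref{lem:ABP}, and set
\[M:=2R^3,\qquad K:=C_0R^5,\qquad K_1:=12K/\kappa.\]
The constant $C_0=C_0(d,L)$ is large; in particular $K\ge\lambda M$.

\subsection{The cut-off equation}\label{sect:cutoff}

Following Krylov, let $\hat H:=\max(H,P_2-K)$. It satisfies (H2) and (H3), as well as the first inequality in \eqref{pucci} with $P_2$ in place of $P_1$. By (H1) and \eqref{pucci},
\begin{equation}\label{active}
\hat H=P_2-K\ \text{ if }|p|+|A|\ge K_1,\qquad\hat H=H\ \text{ if }|p|+|A|\le K/(6L).
\end{equation}
Consider the convex set
\[\cK:=\big\{\chi\in C^{1,1}(\R^d):\ |\chi|\le M,\ \ D^2\chi\ge-K_1I\ \text{ and }\ P_2[\chi]-\lambda\chi\le4LK_1\ \text{ a.e.}\big\}.\]
Its elements satisfy $|D\chi|+|D^2\chi|\le CK_1$. For $\chi_0\in\cK$, $H\in\cH_\kappa$ and $\mu\in\cP_2$, the equation
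\begin{equation}\label{flow}
\pa_t\chi+\lambda\chi=\hat H^\mu[\chi]\quad\text{on }(0,\infty)\times\R^d
\end{equation}
satisfies the comparison principle for bounded semi-solutions \cite{CIL}. It has a unique bounded, uniformly continuous viscosity solution with initial value $\chi_0$. We call this solution $(\chi_t)_{t\ge0}$ the \emph{$(H,\mu)$-flow} of $\chi_0$.

\begin{lem}\label{lem:flow}
We have $\chi_t\in\cK$ for all $t\geq 0$. Moreover, $|\pa_t\chi|\le CK_1$, and \eqref{flow} holds almost everywhere.
\end{lem}

\begin{proof}
Comparison with constants gives $|\chi|\le M$. By \eqref{active} and the definition of $\cK$,
\[-CK_1\le\hat H^\mu[\chi_0]-\lambda\chi_0\le4LK_1-K\quad\text{a.e.}\]
Since $\chi_0$ is $C^{1,1}$, these inequalities also hold in the viscosity sense. Comparison gives $-CK_1h\le\chi_h-\chi_0\le(4LK_1-K)h$, and a second comparison shows that $-CK_1\le\pa_t\chi\le4LK_1-K$.

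Next, for each constant pair $(a,b)$ in the definition of $P_2$, we have
\begin{equation}\label{lin}
\pa_t\chi+\lambda\chi\ge b\cdot D\chi+\tr(aD^2\chi)-K.
\end{equation}
For such linear inequalities, the viscosity and distributional senses agree \cite{Ishii}. For $\vartheta\in[0,1]$ and $z\in\R^d$, the function
\[\vartheta\chi\big(t,x+(1-\vartheta)z\big)+(1-\vartheta)\chi(t,x-\vartheta z)+\frac{K_1}2\vartheta(1-\vartheta)|z|^2\]
therefore satisfies \eqref{lin}. So does the infimum $\ul\chi$ of these functions over $(\vartheta,z)$. This infimum is bounded and uniformly continuous, with $\ul\chi\le\chi$ and $\ul\chi(0,\cdot)=\chi_0$.

We claim that $\ul\chi$ is a supersolution of \eqref{flow}. Let a smooth function $\phi$ touch it from below at $(t,x)$. If $\ul\chi(t,x)=\chi(t,x)$, then $\phi$ touches $\chi$, and we are done. Otherwise, $\vartheta(1-\vartheta)|z|^2$ is bounded along minimizing sequences, so $\vartheta$ stays away from $0$ and $1$. The infimum is thus attained at some $\vartheta\in(0,1)$ and $z\ne0$. With $y:=x-\vartheta z$, we have for $\vartheta'$ near $\vartheta$
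\[\phi(t,y+\vartheta'z)\le\vartheta'\chi(t,y+z)+(1-\vartheta')\chi(t,y)+\frac{K_1}2\vartheta'(1-\vartheta')|z|^2,\]
with equality at $\vartheta'=\vartheta$. Hence $D^2\phi(t,x)z\cdot z\le-K_1|z|^2$. By \eqref{active}, $\hat H^\mu[\phi]=P_2[\phi]-K$ at $(t,x)$, and the required inequality follows from \eqref{lin} for $\ul\chi$. This proves the claim.

By comparison, $\ul\chi=\chi$, which means that $D^2\chi_t\ge-K_1I$. Finally, \eqref{lin} and the bound on $\pa_t\chi$ give
\[b\cdot D\chi_t+\tr(aD^2\chi_t)-\lambda\chi_t\le4LK_1\]
in distributions, for every $t$. Together with semiconvexity, this shows that $D^2\chi_t$ is bounded and that $\chi_t\in\cK$. A viscosity solution with bounded $\pa_t\chi$ and $D^2\chi$ solves its equation almost everywhere.
\end{proof}

Define the convex functional
\[\fc(\chi,\chi'):=\sup_{x,x'}\Big\{\chi(x)+\chi'(x')-\frac\theta2|x-x'|^2\Big\}\quad\text{on }\cK\times\cK.\]

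\begin{lem}\label{lem:double}
If $\chi$ is an $(H,\mu)$-flow and $\chi'$ is an $(\check H,\nu)$-flow, then for all $h>0$,
\[\fc(\chi_h,\chi'_h)\le e^{-\lambda h}\fc(\chi_0,\chi'_0)+hS,\qquad S:=10L\theta\cW_2^2(\mu,\nu)+L/\theta.\]
\end{lem}

\begin{proof}
For $S'>S$, consider a maximum over $[0,h]\times\R^{2d}$ of
\[e^{\lambda t}\Big(\chi(t,x)+\chi'(t,x')-\frac\theta2|x-x'|^2-\frac{S'}\lambda\Big),\]
and suppose that it occurs at a time $t>0$. There $\theta|x-x'|^2\le CM$. The Crandall--Ishii lemma for $\chi$ and $-\chi'$ thus gives $|p|\le CR^2$ and $|A|,|A'|\le3dR$. By \eqref{active}, neither cut-off is active if $C_0$ is large. The two equations and \eqref{CI} then yield
\[S'+\frac{\lambda\theta}2|x-x'|^2\le H(x,\mu,p,A)-H(x',\nu,p,A')\le S+10L\theta|x-x'|^2.\]
This is impossible, as $\lambda\ge20L$. So the maximum occurs at $t=0$, and we let $S'\downarrow S$.
\end{proof}

\subsection{A convex set of smooth potentials}

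The elements of $\cK$ need not be $C^2$. Mollifying the flow creates an error, because $H$ is not convex. The next proposition corrects this error in a way that is compatible with convex combinations.

\begin{prop}\label{prop:convex}
There are a convex set $\cC\subset\cK\times C_b^{d+4}(\R^d)$ and a number $K_2$, with $R^2\le K_2\le(R/\kappa)^{C/\kappa^d}$, such that:
\begin{itemize}
\item[\rm(a)] every $\chi\in\cK$ is the first component of an element of $\cC$;
\item[\rm(b)] every $(\chi,\phi)\in\cC$ satisfies $|\phi-\chi|\le C/R$ and $\|\phi\|_{C^{d+4}}\le K_2$;
\item[\rm(c)] if $(\chi,\phi)\in\cC$, $H\in\cH_\kappa$, $\mu\in\cP_2$, $h\in(0,1]$, and $(\chi_t)$ is the $(H,\mu)$-flow of $\chi$, then there is $\phi_h$ such that $(\chi_h,\phi_h)\in\cC$ and
\[\|\phi_h-\phi\|_{C^{d+4}}\le K_2h,\qquad\phi_h-\phi\ge h\big(H^\mu[\phi]-\lambda\phi-C/R\big)-CK_2h^2.\]
\end{itemize}
If {\rm(c)} is only required for $H$ affine in $A$, one can take $K_2\le(R/\kappa)^C$.
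\end{prop}

We use the following facts from the $L^p$ theory of Pucci equations \cite{CKS,KrBook}. Let $f$ be a bounded Borel function on $\R^{1+d}$ vanishing for $t\le t_0$. Then each of the equations
\begin{equation}\label{pot}
\pa_tU+\lambda U=P_3[U]+f,\qquad\pa_tU+\lambda U=\ul P_3[U]+f
\end{equation}
has a unique bounded solution which vanishes for $t\le t_0$ and belongs to $W^{1,2}_{p,\rm loc}$ for all $p<\infty$. We denote these solutions by $U^+f$ and $U^-f$, respectively. Bounded sub- and supersolutions of this regularity satisfy the comparison principle on time strips. In particular, $U^\pm f(t,\cdot)$ depends only on the values of $f$ before time $t$, and $0\le U^\pm f\le\sup f$ if $f\ge0$.

\begin{proof}[Proof of Proposition \ref{prop:convex}]
Let $\gamma=c\kappa^d\in(0,1]$ be the exponent of Lemma \ref{lem:Lin}, and set
\[\ell:=\Big(\frac\kappa{K_1R}\Big)^{(2d+2)/\gamma}.\]
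Let $\rho_\ell=\ell^{-d}\rho(\cdot/\ell)$ be a standard mollifier in $x$, supported in $B_\ell$. We write $\tau_zf(x):=f(x+z)-f(x)$.

\step{1} \emph{Definition of $\cC$.} Fix $C_1$ such that $L(1+|D\chi|+|D^2\chi|)\le C_1K_1$ on $\cK$. A \emph{history} is a Borel map $\Gamma:\R^{1+d}\to\dbS_d$ with $|\Gamma|\le C_1K_1$ which vanishes outside some strip $[-t_0,0]\times\R^d$. It will record past Hessians of the flow. Set
\[u^z_\Gamma:=U^-\Big(\frac\kappa6|\tau_z\Gamma|\Big),\qquad f_\Gamma:=L\|\rho\|_\infty^2\;\rho_\ell*o_\Gamma,\]
where
\[o_\Gamma(t,x):=\ell^{-2d}\int_{B_{3\ell}}\int_{B_{3\ell}}|\Gamma(t,x+y)-\Gamma(t,x+y')|\,dy\,dy'.\]
Let $\cS$ be the set of pairs $(\chi,\pi)$, where $\chi\in\cK$ and $\pi$ is a finitely supported probability measure on histories, such that for all $z\in\R^d$ and $t\le0$,
\begin{equation}\label{cert}
\int u^z_\Gamma(0,\cdot)\,\pi(d\Gamma)\le\tau_z\chi+C_1K_1|z|,\qquad\int u^z_\Gamma(t,\cdot)\,\pi(d\Gamma)\le2C_1K_1|z|.
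\end{equation}
These constraints are affine in $(\chi,\pi)$, so $\cS$ is convex. To $(\chi,\pi)\in\cS$ we associate
\[\phi:=\rho_\ell*(\chi+w),\qquad w:=\int U^+f_\Gamma(0,\cdot)\,\pi(d\Gamma),\]
and we let $\cC$ be the set of resulting pairs $(\chi,\phi)$. It is convex, being an affine image of $\cS$. Taking for $\pi$ the Dirac mass at the zero history proves (a).

\step{2} \emph{The corrector $w$ is small.} Let $Q\subset\{t\le0\}$ be a unit cube, let $z\neq0$, and set $\eta:=2C_1K_1|z|$. Lemma \ref{lem:Lin} with $a_0=\sqrt{\eta r}$, Markov's inequality and \eqref{cert} give, for $r\ge\eta$,
\[\int\Big|Q\cap\Big\{\frac\kappa6|\tau_z\Gamma|>r\Big\}\Big|\,\pi(d\Gamma)\le\frac\eta{a_0}+C\Big(\frac{a_0}r\Big)^\gamma\le C\Big(\frac\eta r\Big)^{\gamma/2}.\]
The final bound is trivial for $r<\eta$. We integrate it over $0<r<C\kappa K_1$. Since $\kappa^{-\gamma/2}\le C$, we find
\[\int\!\!\int_Q|\tau_z\Gamma|\,dt\,dx\,\pi(d\Gamma)\le CK_1|z|^{\gamma/2}.\]
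This holds for every such cube, and $0\le f_\Gamma\le CK_1$. Therefore
\[\int\!\!\int_Qf_\Gamma^{d+1}\,dt\,dx\,\pi(d\Gamma)\le CK_1^{d+1}\ell^{\gamma/2}.\]
By Jensen's inequality and Lemma \ref{lem:ABP}, we get $w^{d+1}\le C\kappa^{-d}K_1^{d+1}\ell^{\gamma/2}$. Our choice of $\ell$ gives $0\le w\le C/R$ and $K_1\ell\le1/R$. Thus (b) holds with $K_2:=CK_1\ell^{-2d-6}$, and this number has the required size.

\step{3} \emph{Invariance of $\cS$.} Let $(\chi,\pi)\in\cS$, and let $(\chi_t)$ be the $(H,\mu)$-flow of $\chi$. For each history $\Gamma$, let $\Gamma^+$ equal $\Gamma$ for $t\le0$, equal $D^2\chi_t$ for $0<t\le1$, and vanish afterwards. Let $\pi_h$ be the image of $\pi$ under the map
\[\Gamma\longmapsto\Gamma^+(\cdot+h,\cdot)\mathbf 1_{t\le0}.\]
The functions $u^z$ and $U^+f$ of the new history at a time $t\le0$ are those of $\Gamma^+$ at time $t+h$.

Set $v:=\tau_z\chi_t+C_1K_1|z|$ and $\bar u:=\int u^z_{\Gamma^+}\pi(d\Gamma)$. By Lemma \ref{lem:flow}, (H2) and \eqref{pucci}, we have almost everywhere on $(0,1)\times\R^d$
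\[\pa_tv+\lambda v\ge\ul P_2[v]\ge\ul P_3[v]+\frac\kappa6|D^2v|.\]
On the same strip, $\tau_z\Gamma^+=D^2v$ for every $\Gamma$. The concavity of $\ul P_3$ thus gives
\[\pa_t\bar u+\lambda\bar u\le\ul P_3[\bar u]+\frac\kappa6|D^2v|.\]
By \eqref{cert}, $\bar u\le v$ at time $0$. Hence $\bar u\le v\le2C_1K_1|z|$ on $[0,1]\times\R^d$, and so $(\chi_h,\pi_h)\in\cS$. The corresponding element of $\cC$ is $(\chi_h,\phi_h)$, where
\[\phi_t:=\rho_\ell*(\chi_t+w_t),\qquad w_t:=\int U^+f_{\Gamma^+}(t,\cdot)\,\pi(d\Gamma).\]

\step{4} \emph{Regularity in time.} Let $U:=U^+f_{\Gamma^+}$. We have $0\le U\le CK_1$ and $|D^2f_{\Gamma^+}|\le CK_1\ell^{-2}$. By convexity of $P_3$, the function
\[\tfrac12\big(U(t,x+z)+U(t,x-z)\big)+CK_1\ell^{-2}|z|^2\]
is a supersolution of the equation of $U$, so it dominates $U$. Thus $D^2U\ge-CK_1\ell^{-2}I$.

For a bounded semiconvex function, this bounds the integrals of $|DU|$ and $|D^2U|$ over unit balls by $CK_1\ell^{-2}$, for almost every $t$. By \eqref{pot}, the same bound holds for $\pa_tU$. Together with $|\pa_t\chi|\le CK_1$, this shows that $t\mapsto\phi_t$ is $K_2$-Lipschitz with values in $C_b^{d+4}$.

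\step{5} \emph{The supersolution inequality.} For $0<t<1$, the function $f:=f_{\Gamma^+}$ does not depend on $\Gamma$. By (H1) and (H2), for almost every $y\in B_\ell$,
\[H^\mu[\rho_\ell*\chi](x)\le H^\mu[\chi](x-y)+CK_1\ell+L\big|\rho_\ell*D^2\chi(x)-D^2\chi(x-y)\big|.\]
We integrate this against $\rho_\ell(y)\,dy$. The last term contributes at most $L\|\rho\|_\infty^2\,o_{\Gamma^+}(t,x')$ for every $x'\in B_{2\ell}(x)$, hence at most $\rho_\ell*f(t,x)$. Therefore
\begin{equation}\label{moll}
H^\mu[\rho_\ell*\chi]\le\rho_\ell*H^\mu[\chi]+CK_1\ell+\rho_\ell*f.
\end{equation}
Now use $\hat H\ge H$, the convexity of $P_3$, \eqref{moll} and \eqref{pucci}, in this order. For almost every $t$,
\begin{align*}
\pa_t\phi+\lambda\phi&\ge\rho_\ell*H^\mu[\chi]+P_3[\rho_\ell*w]+\rho_\ell*f\\
&\ge H^\mu[\rho_\ell*\chi]+P_3[\rho_\ell*w]-C/R\ \ge\ H^\mu[\phi]-C/R.
\end{align*}
Integrating over $[0,h]$ and using Step 4 proves (c).

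If $H$ is affine in $A$, then \eqref{moll} holds without its last term. In that case we simply take $\cC:=\{(\chi,\rho_\ell*\chi):\chi\in\cK\}$, with $\ell:=1/(K_1R)$.
\end{proof}

\subsection{Construction of the penalization}

\begin{proof}[Proof of Theorem \ref{thm:pen}]
Let $R':=\sqrt{K_2}\ge R$. Take a smooth function $0\le\zeta\le1$ which equals $1$ on $B_{R'+1}$, is supported in $B_{R'+2}$, and satisfies $\|\zeta\|_{C^{d+4}}\le C$. Note that
\begin{equation}\label{tail}
K_2\,(\mu+\nu)(\{|x|>R'\})\le\cE(\mu,\nu).
\end{equation}
Set $K_3:=C(R')^{d/2}K_2$, with $C$ such that $\|\zeta f\|_\dbH\le K_3$ whenever $\|f\|_{C^{d+4}}\le K_2$. Let $\Lambda:=RK_3^2$, which has the announced size. For $\xi=(\chi,\phi,\chi',\phi')\in\cC\times\cC$, define
\[J(\xi;\mu,\nu):=\la\mu,\zeta\phi\ra+\la\nu,\zeta\phi'\ra-\fc(\chi,\chi')-\frac1{4\Lambda}\big(\|\zeta\phi\|_\dbH^2+\|\zeta\phi'\|_\dbH^2\big),\]
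and set
\[\Phi(\mu,\nu):=\sup_{\xi\in\cC\times\cC}J(\xi;\mu,\nu).\]
The function $\Phi$ is convex and Lipschitz for $\|\cdot\|_*$, hence continuous for $\cW_2$.

\step{1} \emph{Proof of (i).} The quadratic term in $J$ is at most $1/R$. By Proposition \ref{prop:convex} (b) and \eqref{tail}, $J$ differs by at most $C\cE$ from
\[\la\mu,\chi\ra+\la\nu,\chi'\ra-\fc(\chi,\chi').\]
Integrating against an optimal coupling shows that this quantity is at most $\frac\theta2\cW_2^2(\mu,\nu)$. This proves the upper bound.

For the lower bound, consider the truncated cost $\frac\theta2\min(|x-x'|,2R)^2$. Its optimal transport cost is at least $\frac\theta2\cW_2^2(\mu,\nu)-2\cE$. By Kantorovich duality \cite[Chapter 1]{Villani}, this cost is attained by a pair of potentials which are bounded by $M$ and are $2R^2$-Lipschitz. Mollify both at scale $R^{-3}$. This changes them by at most $2/R$, and produces functions $\chi,\chi'$ with $\fc(\chi,\chi')\le0$ and with Hessians bounded by $CR^5$. They belong to $\cK$ if $C_0$ is large, and we conclude by Proposition \ref{prop:convex} (a).

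\step{2} \emph{Proof of (ii).} The set $\cC\times\cC$ is convex. On it, $J(\cdot;\mu,\nu)$ is concave, and strongly concave with respect to $(\zeta\phi,\zeta\phi')$. Along every maximizing sequence, this pair therefore converges in $\dbH^2$ to one and the same limit, which we call $(\f,-\psi)$. Moreover, for all $\xi$,
\[J(\xi;\mu,\nu)\le\Phi(\mu,\nu)-\frac1{4\Lambda}\big(\|\zeta\phi-\f\|_\dbH^2+\|\zeta\phi'+\psi\|_\dbH^2\big).\]
We add $\la\mu'-\mu,\zeta\phi\ra+\la\nu'-\nu,\zeta\phi'\ra$ to both sides and apply Young's inequality. Taking the supremum over $\xi$ gives (ii).

\step{3} \emph{Proof of (iii).} Let $H\in\cH_\kappa$ and $h\in(0,1]$. Choose $\xi$ with $J(\xi;\mu,\nu)\ge\Phi(\mu,\nu)-h^2$. Apply Proposition \ref{prop:convex} (c) to $(\chi,\phi)$ with $(H,\mu)$, and to $(\chi',\phi')$ with $(\check H,\nu)$. We obtain $\xi_h\in\cC\times\cC$, and necessarily $J(\xi_h;\mu,\nu)\le J(\xi;\mu,\nu)+h^2$. The quadratic term of $J$ changes by at most $h/R$. By Lemma \ref{lem:double},
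\[\la\mu,\zeta(\phi_h-\phi)\ra+\la\nu,\zeta(\phi'_h-\phi')\ra\le(e^{-\lambda h}-1)\fc(\chi,\chi')+hS+h/R+h^2.\]
We bound the left side from below by Proposition \ref{prop:convex} (c), and divide by $h$. The functions $\zeta H^\mu[\phi]$ and $H^\mu[\zeta\phi]$ agree for $|x|\le R'$ and are bounded by $CK_2$, and likewise for $\phi'$. Using \eqref{tail} and $|\fc|\le2M$, we arrive at
\[\la\mu,H^\mu[\zeta\phi]\ra+\la\nu,\check H^\nu[\zeta\phi']\ra\le\lambda\big(\la\mu,\zeta\phi\ra+\la\nu,\zeta\phi'\ra-\fc(\chi,\chi')\big)+S+C\cE+O(h).\]
By Step 1, the right side is at most $C(\theta\cW_2^2(\mu,\nu)+\cE)+O(h)$. As $h\to0$, Step 2 shows that $(\zeta\phi,\zeta\phi')\to(\f,-\psi)$ in $\dbH^2$, hence in $C_b^2$. Since $\check H^\nu[-\psi]=-H^\nu[\psi]$, this proves (iii).

The affine case follows in the same way from the last assertion of Proposition \ref{prop:convex}.
\end{proof}

\appendix
\section{Technical lemmas}

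In both lemmas, $f\ge0$ is bounded and Borel, and vanishes for $t\le t_0$. The estimates are classical apart from the explicit dependence on $\kappa$, which we need for the rates. The first is a weighted Aleksandrov--Krylov estimate, proved by the method of Tso \cite{Tso}.

\begin{lem}\label{lem:ABP}
If $\lambda$ is large enough in terms of $d$ and $L$, then for all $x_0\in\R^d$,
\[U^+f(0,x_0)^{d+1}\le C\kappa^{-d}\int_{-\infty}^0\int_{\R^d}e^{t-|x-x_0|}f(t,x)^{d+1}\,dx\,dt.\]
\end{lem}

\begin{proof}
Take $x_0=0$, and set $\varpi:=\exp\big((t-\sqrt{1+|x|^2})/(d+1)\big)$. The function $v:=\varpi\,U^+f\ge0$ satisfies
\begin{equation}\label{weighted}
\pa_tv+(\lambda-C)v\le C|Dv|+P_3(0,D^2v)+\varpi f,
\end{equation}
with $C$ independent of $\lambda$. We may assume that $m:=\max_{t\le0}v$ is positive, and it is attained at a point $(t_1,x_1)$. Mollifying $v$ changes the right side of \eqref{weighted} by an error that tends to $0$ in $L^{d+1}_{\rm loc}$. The argument below takes place in a fixed bounded set, so we may assume that $v$ is smooth.

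Let $h\in[m/4,m/2]$ and $|y-x_1|\le1/2$. The function $v-h-\frac m2|x-y|^2$ is negative for very negative times, and positive at $(t_1,x_1)$. At a point where it first reaches $0$, we have
\[v\ge m/4,\quad|x-y|^2\le2,\quad Dv=m(x-y),\quad D^2v\le mI,\quad\pa_tv\ge0.\]
For large $\lambda$, inequality \eqref{weighted} gives at this point
\[\pa_tv+\frac\kappa3\tr(mI-D^2v)\le\varpi f.\]
The pair $(h,y)$ is the image of this point under the map $(t,x)\mapsto\big(v-|Dv|^2/(2m),\,x-Dv/m\big)$. The Jacobian of this map is $\pa_tv\,\det(I-D^2v/m)$. By the arithmetic--geometric mean inequality, it is at most $C(\kappa m)^{-d}(\varpi f)^{d+1}$ at such points. The pairs $(h,y)$ fill a set of measure $cm$, so the area formula gives $m^{d+1}\le C\kappa^{-d}\int_{t\le0}(\varpi f)^{d+1}$.
\end{proof}

The second lemma is a parabolic form of Lin's estimate \cite{Lin}. The counting argument is adapted from Mooney \cite{Mooney}; see also \cite{Le}.

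\begin{lem}\label{lem:Lin}
There is $\gamma=c\kappa^d\in(0,1]$ such that, for every unit cube $Q\subset\R^{1+d}$ and all $a_0,r>0$,
\[|Q\cap\{f>r\}|\le|Q\cap\{U^-f>a_0\}|+C(a_0/r)^\gamma.\]
\end{lem}

\begin{proof}
\step{1} \emph{Truncation.} Let $u:=U^-f$ and $v:=a_0u/(a_0+u)$, so that $0\le v\le a_0$. As $v$ is a concave increasing function of $u$,
\[G:=\pa_tv-\ul P_3[v]\ge\frac{a_0^2}{(a_0+u)^2}\,f-\lambda a_0.\]
In particular, $G\ge-\lambda a_0$ everywhere, and $G\ge f/4-\lambda a_0$ where $u\le a_0$. It therefore suffices to show that
\begin{equation}\label{goal}
|Q\cap\{G>C2^ka_0\}|\le C(1+c\kappa^d)^{-k}\quad\text{for all integers }k\ge0.
\end{equation}
We replace $v$ by a mollification, and $G$ by the corresponding function. These functions converge in $L^{d+1}_{\rm loc}$ to the original $G$, so the error $e:=(G+\lambda a_0)^-$ tends to $0$ in that space. It is thus enough to prove \eqref{goal} for smooth $v$, up to a term that vanishes with $e$.

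\step{2} \emph{Contact sets.} Let $a:=2^ka_0$. The paraboloid of opening $a$ and vertex $(s,y)$ is the function $a(t-s)-\frac a2|x-y|^2$. Let $A_k$ be the set of points $(t,x)$ at which such a paraboloid equals $v$ while lying below $v$ on $(-\infty,t]\times\R^d$. The sets $A_k$ are closed and increase with $k$.

On $A_k$ we have $\pa_tv\le a$, $|Dv|\le\sqrt2\,a$ and $D^2v\ge-aI$. Consequently, on $A_k$,
\[G\le Ca,\qquad(a-\pa_tv)+\frac\kappa3\tr(D^2v+aI)\le Ca+e.\]
The vertex is recovered from the contact point by the map
\[\Sigma_k(t,x):=\Big(t-\frac va-\frac{|Dv|^2}{2a^2},\ x+\frac{Dv}a\Big).\]
Its Jacobian is $(1-\pa_tv/a)\det(I+D^2v/a)$, which on $A_k$ is at most $C\kappa^{-d}(1+e/a_0)^{d+1}$. Since $0\le v\le a_0$, every vertex $(s,y)$ has a first contact point $(t,x)\in A_k$, and
\[0\le t-s\le2^{-k},\qquad|x-y|^2\le2^{1-k}.\]

\step{3} \emph{Counting vertices.} Let $Q_k$ be the cube concentric with $Q$ of half-side $\frac12+\sum_{j\ge k}2^{1-j/2}$. Let $\ul v(t,\cdot)$ be the supremum, at time $t$, of the paraboloids of opening $a$ that lie below $v$ up to time $t$. This function is continuous and satisfies $0\le\ul v\le v$. On $A_k$, we have $\ul v=v$ and $D\ul v=Dv$. Moreover, $\ul v+\frac a2|x|^2$ is convex in $x$, and $\ul v-at$ is nonincreasing in $t$.

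Let $X(t,y)$ be the unique minimizer of $\ul v(t,\cdot)+a|\cdot-y|^2$, and set
\[S(t,y):=t-\frac1{2a}\min_x\big\{\ul v(t,x)+a|x-y|^2\big\}.\]
The map $X(t,\cdot)$ is onto and $2$-Lipschitz. The map $S(\cdot,y)$ is continuous and increasing, with slope at least $1/2$. By Fubini's theorem, the set
\[E:=\big\{(S(t,y),y):(t,X(t,y))\in Q_{k+1}\setminus A_k\big\}\]
has measure at least $2^{-d-1}|Q_{k+1}\setminus A_k|$.

Take a vertex $(S(t,y),y)\in E$, and let $(t_1,x_1)\in A_{k+1}$ be its first contact point for the opening $2a$. Then $|t_1-t|\le2^{-k-1}$ and $|x_1-X(t,y)|\le2^{1-k/2}$, so that $(t_1,x_1)\in Q_k$.

Suppose that $(t_1,x_1)\in A_k$. Then $\ul v=v$ and $D\ul v=Dv=2a(y-x_1)$ at this point. It follows that $x_1=X(t_1,y)$ and $S(t_1,y)=S(t,y)$. Hence $(t_1,x_1)=(t,X(t,y))$, and this point is not in $A_k$, a contradiction. We have proved that
\[E\subset\Sigma_{k+1}\big(Q_k\cap A_{k+1}\setminus A_k\big).\]

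Set $m_k:=|Q_k\setminus A_k|$. We have $|E|\ge2^{-d-1}m_{k+1}$ and $|Q_k\cap A_{k+1}\setminus A_k|\le m_k-m_{k+1}$. The area formula therefore yields
\[m_{k+1}\le C\kappa^{-d}\Big(m_k-m_{k+1}+\int_{Q_0}(e/a_0)^{d+1}\Big).\]
By iteration, $m_k\le C(1+c\kappa^d)^{-k}+k\int_{Q_0}(e/a_0)^{d+1}$. Since $G\le C2^ka_0$ on $A_k$, this proves \eqref{goal}.
\end{proof}

\end{document}
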